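\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ucl}{U_{\rm cl}}
\newcommand{\pf}[1]{\noindent{\bf Proof:} in appendix \ref{#1}.\medskip}

\title{Non-commutative symplectic invariants beyond the Bethe ansatz,\\ Borel summation and quantum wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The free energies $F^{(g)}$ of Eynard and Marchal are attached to a Schr\"odinger equation which satisfies a Bethe ansatz. In this article we define them, exactly in $\hbar$, for every Schr\"odinger equation whose potential is a polynomial of even degree at least $4$. They depend on a triangulation of the polygon of Stokes sectors, and a flip acts by a quantum cluster transformation. We prove that they are the Borel sums of the $\beta$-deformed, or refined, topological expansion. For every $g$, and for curves of any genus, the series $\sum_k\hbar^kF^{(g,k)}$ is Borel summable in each direction without saddle connection. Its jump across a saddle connection is given by the quantum dilogarithm. The Bethe ansatz is recovered when the periods are quantized.
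\end{abstract}

\section{Introduction}

In \cite{EM}, Eynard and Marchal attached correlators $W_n^{(g)}$ and free energies $F^{(g)}$ to a non-commutative spectral curve
\begin{equation}
y^2-U(x),\qquad y=\hbar\,\partial_x .
\end{equation}
These quantities deform the symplectic invariants of \cite{EO}. They solve the loop equations of the $\beta$-ensemble, expanded in powers of $1/N^2$ with $\hbar=(\sqrt\beta-1/\sqrt\beta)/N$ held fixed. The construction needs a solution of the Schr\"odinger equation which is a polynomial times an exponential. This is a very special condition on $U$. The conclusion of \cite{EM} names it as the main restriction of the theory, and asks for a definition that does without it.

One can avoid the condition by expanding a second time:
\begin{equation}\label{series}
F^{(g)}=\sum_{k\ge0}\hbar^kF^{(g,k)} .
\end{equation}
The coefficients are attached to a classical hyperelliptic curve with a basis of cycles, and are the subject of the refined topological recursion \cite{CE,KO1,O}. But the series diverges in general, so this does not yet define a function of $\hbar$.

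Several parts of the problem have been studied. Chekhov, Eynard and Marchal \cite{CEM1,CEM2} extended the recursion to general polynomial potentials, for one choice of contours, using in each Stokes sector the solution which decays there. We borrow from them the idea of working sector by sector. For $g=0$, the series \eqref{series} is governed by the exact WKB method: Voros symbols are Borel summable, their sums are cluster coordinates, and their jumps are cluster transformations \cite{V,DDP,GMN,IN,Al,N1}. Beyond that order, Alexandrov, Mari\~no and Pioline \cite{AMP} conjectured that the Stokes jumps of refined free energies are products of quantum dilogarithms; see also the quantum Riemann--Hilbert problem of \cite{BBS}. This picture has been worked out for curves such as the Weber curve, whose free energy is explicit \cite{KO2,FO}. For $\beta=1$ and systems of Painlev\'e type, summability was obtained recently in \cite{AMNO,P6}.

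Here we prove the following, for all $g$ and for polynomials $U$ of any even degree at least $4$.
\begin{enumerate}
\item Free energies and correlators exist for every $U$ and every $\hbar\ne0$. They depend on a triangulation and a basis of cycles, and different triangulations are related by quantum cluster transformations (theorems \ref{thcluster} and \ref{thexist}).
\item The series \eqref{series} is Borel summable in every direction without saddle connection, and its sum is one of these free energies (theorem \ref{thborel}).
\item Its jump across a saddle connection is the action of a quantum dilogarithm (theorem \ref{thjump}).
\end{enumerate}
The last two statements establish the summability and the jump formula predicted in \cite{AMP}, for these curves and to all orders in the expansion of \cite{EM}. That expansion is equivalent to an expansion in powers of $1/\beta$. We do not sum over $g$, so we do not prove summability of the $1/N$ series at a fixed finite $\beta$.

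The method is to write the unknown polynomial in the loop equations as a derivative with respect to the couplings. The equations then become linear, and lead to a Schr\"odinger equation whose potential is an operator. This is the equation of a degenerate field \cite{BPZ}. The idea that its monodromy quantizes a space of flat connections comes from conformal field theory \cite{AGGTV,DGOT,T}, and quantum Stokes matrices of first order systems are studied in \cite{Xu}. Our main step identifies the non-commutative cross-ratios of its decaying solutions with Borel sums of the periods of the refined recursion.

\subsubsection*{Outline of the article}
\begin{itemize}
\item Section \ref{secdef} introduces the loop equations and their operator form.
\item Section \ref{secWKB} treats the WKB expansion and the period operators.
\item Section \ref{secexact} defines the exact correlators and free energies.
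\item Section \ref{secborel} contains the results on Borel summation and wall-crossing.
\item Section \ref{secbethe} recovers the Bethe ansatz, and section \ref{secconcl} concludes.
\item The longer proofs are given in the appendices.
\end{itemize}

\section{Definitions, loop equations and symbols}\label{secdef}

\subsection{Parameters and potential}

Put $\eps=\sqrt\beta/N$ and $\delta=-1/(N\sqrt\beta)$, so that
\begin{equation}
\hbar=\eps+\delta,\qquad \nu:=\frac1{N^2}=-\eps\delta,\qquad q:=e^{\ii\pi\delta/\eps}.
\end{equation}
From now on $\eps$ is a non-zero complex number and $\delta$ is a formal variable. The \emph{leading term} of a series is its coefficient of $\delta^0$. To return to the expansion $F=\sum_g\nu^gF^{(g)}(\hbar)$ of \cite{EM}, substitute $\eps=\hbar-\delta$ and $\delta=-\nu/\hbar+O(\nu^2)$. Then $F^{(g)}$ is a finite combination, with coefficients in $\mathbb C[1/\hbar]$, of $\eps$-derivatives of the coefficients of $\delta^0,\dots,\delta^g$. It is therefore enough to study the expansion in $\delta$.

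Fix $D\ge3$, put $r=D-2$, and let
\begin{equation}
V(x)=\frac2Dx^D+\sum_{k=1}^rt_kx^k,\qquad
\frac{V'(x)-V'(\lambda)}{x-\lambda}=\sum_{k=0}^rv_k(x)\lambda^k .
\end{equation}
The polynomial $v_k$ has degree $r-k$. For $\mu\in\mathbb C$ and $p\in\mathbb C^r$ we define
\begin{gather}
\cD(x)=\sum_{k=1}^rv_k(x)\,\partial_{t_k},\qquad
U_\mu=\frac{V'^2}4-\frac\hbar2V''-\mu v_0,\qquad \hat U_\mu=U_\mu+\nu\cD,\\
\Ucl=\frac{V'^2}4-\mu v_0-\sum_{k=1}^rp_kv_k .
\end{gather}
Every monic polynomial of degree $2D-2$ without a term $x^{2D-3}$ equals $\Ucl-\eps V''/2$ for a unique $(t,p,\mu)$, because the change of coefficients is triangular.

\subsection{Loop equations}

Consider for a moment the integral
\begin{equation}\label{integral}
Z=e^{F/\nu}=\int\prod_{i=1}^md\lambda_i\,e^{V(\lambda_i)/\delta}\prod_{i<j}(\lambda_i-\lambda_j)^{-2\eps/\delta},\qquad \mu=m\eps .
\end{equation}
Let $\omega(x)=\eps\sum_i(x-\lambda_i)^{-1}$, and let $\nu^{n-1}W_n$ be the $n$-th cumulant of $\omega-V'/2$. Put $W_0=F$ and $J=\{x_1,\dots,x_n\}$. Integration by parts gives, for $n\ge0$,
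\begin{multline}\label{loop}
\nu W_{n+2}(x,x,J)+\sum_{I\subset J}W_{|I|+1}(x,I)W_{n-|I|+1}(x,J\setminus I)+\hbar\,\partial_xW_{n+1}(x,J)\\
+\sum_{j}\partial_{x_j}\frac{W_n(x,J\setminus x_j)-W_n(J)}{x-x_j}
=\cD(x)W_n(J)+\mathbf 1_{n=0}\,U_\mu(x).
\end{multline}
These are the loop equations of \cite{EM}, with the polynomial right side made explicit. We now take \eqref{loop} as a definition, in which $\mu$ is any complex number and $F(t)$ is any series in $\delta$ with holomorphic coefficients.

The moments are $\mathfrak M_n(J)=Z\sum\prod_B\nu^{|B|-1}W_{|B|}(B)$, where the sum is over the partitions of $J$ into blocks $B$. For them, \eqref{loop} is linear:
\begin{equation}\label{linear}
\mathfrak M_{n+2}(x,x,J)+\hbar\,\partial_x\mathfrak M_{n+1}(x,J)+\nu\sum_j\partial_{x_j}\frac{\mathfrak M_n(x,J\setminus x_j)-\mathfrak M_n(J)}{x-x_j}=\hat U_\mu(x)\,\mathfrak M_n(J).
\end{equation}
Write $\mathfrak M_n=\langle\prod_j(\omega-V'/2)(x_j)\rangle$. Since $\cD(x)V'(x')=\partial_{x'}\frac{V'(x)-V'(x')}{x-x'}$, an equivalent form is
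\begin{multline}\label{omega}
\Big\langle(\omega^2+\hbar\omega'-V'\omega)(x)\prod_j\omega(x_j)\Big\rangle
+\nu\sum_j\partial_{x_j}\Big\langle\frac{\omega(x)-\omega(x_j)}{x-x_j}\prod_{l\ne j}\omega(x_l)\Big\rangle\\
=(\nu\cD(x)-\mu v_0(x))\Big\langle\prod_j\omega(x_j)\Big\rangle .
\end{multline}

The equations have a \emph{reflection symmetry}. The sum $c=-\hbar\sum_{V'(\lambda)=0}V(\lambda)$ is a polynomial in $t$, and $\cD c=-\hbar(V''-(D-1)v_0)$. Hence \eqref{loop} is unchanged under
\begin{equation}\label{reflection}
(V,\mu,F)\longmapsto(-V,\ \tilde\mu,\ F+c),\qquad\tilde\mu=-\mu-(D-1)\hbar ,
\end{equation}
with the same $W_n$ for $n\ge1$. The sign of the top coefficient of $V$ is immaterial, since a rotation of $x$ changes it.

\subsection{Symbols}

A \emph{symbol} is a series in $\delta$ whose coefficients are holomorphic functions of $(t,p,\mu)$ on some open set. It stands for the operator in which $p_k=-\nu\partial_{t_k}$ is placed to the right of $t$. Operators compose by
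\begin{equation}
f\star h=\sum_{\alpha\in\mathbb N^r}\frac{(-\nu)^{|\alpha|}}{\alpha!}\,\partial_p^\alpha f\;\partial_t^\alpha h .
\end{equation}
A symbol acts on $e^{F/\nu}$, order by order in $\delta$, if the leading term of $-\partial_tF$ lies in its domain. A symbol whose leading term does not vanish has an inverse, and locally a logarithm. Inverses, exponentials, logarithms and commutators of symbols always refer to $\star$. Shifts of $\mu$ by multiples of $\delta$ are defined by Taylor expansion.

We first solve \eqref{loop} for the \emph{plane waves} $F=-p\cdot t$. For them, $M_n=\mathfrak M_n/Z$ is a symbol, and solves \eqref{linear} with $\hat U_\mu\star M_n$ on the right. All other cases follow from this one.

\begin{lemma}\label{lemgraph}
For any $F$, the $M_ne^{F/\nu}$ are the moments of a solution of \eqref{loop} with free energy $F$. At each order in $\delta$, its correlators are polynomials in $\eps$, in derivatives of the coefficients of $F$, and in derivatives of the plane wave correlators, evaluated at the leading term of $p=-\partial_tF$.
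\end{lemma}
\pf{appformal}

\section{Classical limit and WKB expansion}\label{secWKB}

In this section $\eps$ is formal too, and $\Ucl$ has simple zeros. The classical curve $\Sigma$, of equation $y^2=\Ucl(x)$, has genus $r$. Let $\sigma$ be its involution and $\infty_\pm$ the points where $y\sim\mp V'/2$. A point $z_j\in\Sigma$ lies above $x_j$. We put
\[
\Gamma=H_1(\Sigma\setminus\{\infty_\pm\},\mathbb Z).
\]
The existence of a formal expansion is not the aim of this article. We derive it because we need it in operator form.

\subsection{Correlators and periods}

\begin{theorem}\label{thformal}
For $F=-p\cdot t$, equation \eqref{loop} has a unique solution in power series of $\eps,\delta$, with coefficients meromorphic on $\Sigma^n$, and with $W_1=y$ at $\eps=\delta=0$. It is symmetric. At finite distance, its poles lie at the ramification points and on $z_i=\sigma z_j$. Near $\infty_+$,
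\begin{equation}\label{decay}
W_1=-\frac{V'}2+\frac\mu x+O(x^{-2}),\qquad W_n=O\Big(\prod_jx_j^{-2}\Big)\quad(n\ge2).
\end{equation}
\end{theorem}
\pf{appformal}

For a closed contour $\gamma$ on $\Sigma$ we define the symbols
\begin{equation}
\tilde\Pi_\gamma=\oint_\gamma M_1\,dx,\qquad \Pi_\gamma=\tilde\Pi_\gamma+\frac\hbar4\oint_\gamma d\log\Ucl .
\end{equation}
We call $\Pi_\gamma$ the \emph{period operator} of $\gamma$. At $\eps=\delta=0$ it equals $\oint_\gamma y\,dx$.

\begin{theorem}\label{thperiods}
The $M_n$ have no residues on $z_i=\sigma z_j$, and
\begin{equation}\label{insertion}
\oint_\gamma M_{n+1}(J,z)\,dx=M_n(J)\star\tilde\Pi_\gamma .
\end{equation}
The symbol $\Pi_\gamma$ depends only on the class of $\gamma$ in $\Gamma$, and
\begin{equation}\label{ccr}
[\Pi_\gamma,\Pi_{\gamma'}]=2\pi\ii\,\nu\;\gamma\cdot\gamma' .
\end{equation}
\end{theorem}
\pf{appperiods}

\subsection{Free energies}

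Choose $\cA_j,\cB_j\in\Gamma$, $j=1,\dots,r$, which form a symplectic basis modulo the kernel of the intersection form. Throughout, $\mu$ is a fixed parameter, and a \emph{constant} may depend on $\mu,\eps,\delta$.

\begin{lemma}\label{lemeigen}
Let $\Pi_{\cA_j},\Pi_{\cB_j}$ be symbols satisfying \eqref{ccr}. Assume that the leading term of the matrix $\partial\Pi_{\cA_j}/\partial p_k$ is invertible at some point. Near that point there is a series $F(t,\eta)$, unique up to an additive constant, such that $Z=e^{F/\nu}$ satisfies
\begin{equation}\label{eigen}
\Pi_{\cA_j}Z=2\pi\ii\,\eta_jZ,\qquad\Pi_{\cB_j}Z=\nu\,\partial_{\eta_j}Z .
\end{equation}
The same holds for formal $\eps$, if the matrix is invertible at $\eps=0$.
\end{lemma}
\pf{appeigen}

The lemma applies to the period operators, since the forms $v_k\,dx/y$, $1\le k\le r$, are a basis of holomorphic differentials. The solution depends on $\eps,\delta$ only through $\hbar$ and $\nu$. We normalize it to vanish at a base point, and write
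\begin{equation}\label{formalF}
F=\sum_{g,k}\nu^g\hbar^kF^{(g,k)}(t,\eta).
\end{equation}
Apply \eqref{insertion} to $Z$ and take connected parts. The correlators of $F$ then satisfy
\begin{equation}
\oint_{\cA_j}W_{n+1}\,dx=2\pi\ii\,\eta_j\mathbf 1_{n=0},\qquad\oint_{\cB_j}W_{n+1}\,dx=\partial_{\eta_j}W_n\qquad(n\ge0),
\end{equation}
where for $n=0$ we replace $W_1$ by $W_1+\hbar\Ucl'/4\Ucl$. Together with \eqref{loop}, these are the conditions which characterize the refined topological expansion with filling fractions $\eta_j$ \cite{CE,O}.

\section{Definition of exact correlators and free energies}\label{secexact}

\subsection{Borel sums and Stokes sectors}

Let $\Theta_\kappa=\{\xi:\operatorname{dist}(\xi,\mathbb R_+)<\kappa(1+|\xi|)\}$. A formal Laurent series in $\eps$ is \emph{summable} in the direction $\theta$ if it is the asymptotic expansion of
\begin{equation}\label{laplace}
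\eps^{-l}\int_0^{e^{\ii\theta}\infty}e^{-\xi/\eps}\varphi(\xi)\,d\xi ,
\end{equation}
for some $l$ and some $\varphi$ holomorphic on $e^{\ii\theta}\Theta_\kappa$ with $|\varphi|\le Ce^{C|\xi|}$. Its \emph{sum} $\cS_\theta$ is the function \eqref{laplace}. The bounds are required locally uniformly in all parameters. A series in $\delta$ is summable if each coefficient is. We also allow an overall factor $e^{S/\eps}$, with $S$ holomorphic in the parameters.

Summability is preserved by products, derivatives, integrals over compact paths, composition and the implicit function theorem, and $\cS_\theta$ commutes with these operations \cite{Ba,N2}. So the same is true for $\star$, for inverses, and for logarithms.

Fix a real determination of $\theta$. The \emph{forward trajectory} of a point of $\Sigma$ is the curve along which $e^{-\ii\theta}\int y\,dx$ is real and decreasing. If it meets no zero of $\Ucl$, it goes to infinity along one of the directions
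\[
\arg x=(\theta+\pi a)/D,\qquad a\in\mathbb Z/2D ,
\]
and it ends at $\infty_+$ for even $a$ and at $\infty_-$ for odd $a$. Let $G_a$ be the set of points whose forward trajectory goes to $a$. It is simply connected and projects injectively to the $x$-plane.

The \emph{wave function} of the direction $a$ is the symbol
\begin{equation}\label{wave}
\Psi_a(x)=\exp\Big(\frac1\eps\sum_{n\ge1}\frac{(-\delta)^{n-1}}{n!}\int^x\!\!\cdots\!\int^xW_n\Big),
\end{equation}
where, exceptionally, the exponential is the ordinary one. The $W_n$ are the plane wave correlators, and the integrals start at infinity in the direction $a$. For $n=1$ we take the primitive $-V/2+\mu\log x+o(1)$ if $a$ is even, and $V/2+\tilde\mu\log x+o(1)$ if $a$ is odd.

\begin{theorem}\label{thsector}
\begin{enumerate}
\item The formal correlators $W_n$ are summable in the direction $\theta$ on $G_a^n$. The formal wave function $\Psi_a$ is summable on $G_a$.
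\item Let $(t,p,\mu)$ and $\eps\ne0$ be arbitrary, and put $\theta=\arg\eps$. There is a unique plane wave solution of \eqref{loop} such that $W_1\sim-(-1)^aV'/2$, and such that each coefficient has polynomial growth when the $x_j$ are large and close to the direction $a$. It is holomorphic in $(t,p,\mu,\log\eps)$. For small $\eps$ it is the sum of the formal solution.
\item Both the formal and the exact wave functions satisfy
\begin{equation}\label{BPZ}
\eps^2\,\partial_x^2\Psi_a=\hat U_{\mu-(-1)^a\delta/2}\star\Psi_a .
\end{equation}
\end{enumerate}
\end{theorem}
\pf{appsector}

By \eqref{BPZ}, the coefficients of the exact $\Psi_a$ are entire in $x$. Its leading term $\psi_a$ is the solution of
\begin{equation}\label{schrod}
\eps^2\psi''=(\Ucl-\eps V''/2)\,\psi
\end{equation}
which decays in the direction $a$.

\subsection{Non-commutative cross-ratios}

Fix $\mu'$, and evaluate each $\Psi_a$ at $\mu=\mu'+(-1)^a\delta/2$. All the $\Psi_a$ then solve the same equation $\eps^2\Psi''=\hat U_{\mu'}\star\Psi$. Its solutions form a right module over the symbols. Call a pair $ab$ \emph{non-degenerate} if $\psi_a$ and $\psi_b$ are independent; then $\Psi_a,\Psi_b$ is a basis of this module. If $ab$ and $bc$ are non-degenerate, there is a unique invertible symbol $\tau_{abc}$ such that
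\begin{equation}\label{tau}
\Psi_a=\Psi_c\star\tau_{abc}+\Psi_b\star(\text{a symbol}).
\end{equation}

\begin{definition}
Let $a,b,c,d$ be in counterclockwise order, with $ab,bc,cd,da$ non-degenerate. We set
\begin{equation}
Y_{abcd}=\tau_{cda}\star\tau_{abc},\qquad X_{abcd}=-q\,Y_{abcd}\Big|_{\mu'=\mu-(-1)^a\delta/2}\ .
\end{equation}
\end{definition}

The leading term of $X_{abcd}$ is the usual cross-ratio of Wronskians of $\psi_a,\dots,\psi_d$. Cross-ratios over non-commutative rings appear in \cite{BR}.

To relate $X_{abcd}$ to the periods, suppose that $\Ucl$ has simple zeros. A \emph{saddle connection} is a trajectory joining two zeros. We use the following classical facts \cite{GMN,IN,BS}.
\begin{itemize}
\item If the direction $\theta$ has no saddle connection, the trajectories ending at zeros cut the plane into $2D$ half-planes and $2D-3$ strips. All the trajectories of one region join the same two directions $a,b$. These pairs $ab$ are the edges of a triangulation $T$ of the $2D$-gon, the \emph{WKB triangulation}. Each triangle contains one zero, and the projection of $G_a$ contains all the regions $ab$. Every triangulation arises in this way, as one sees by gluing strips and half-planes.
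\item If the four sides of $abcd$ belong to $T$, let $\gamma_{abcd}$ be the simple loop through the regions $ab,bc,cd,da$, lifted so as to start in $G_a$. It surrounds two zeros, and $\gamma_{abcd}=\gamma_{cdab}=-\gamma_{bcda}$ in $\Gamma$. If the diagonal $e=ac$ belongs to $T$ we write $\gamma_e=\gamma_{abcd}$. The $\gamma_e$ form a basis of $\Gamma$. We have $\gamma_{ad}\cdot\gamma_{ac}=-1$ if $acd$ is a counterclockwise triangle, and $\gamma_e\cdot\gamma_f=0$ if $e,f$ lie in no common triangle.
\item Suppose that $\theta_0$ has exactly one saddle connection. The triangulations $T$ just before $\theta_0$ and $T'$ just after differ by the flip of a diagonal $e$ into $e'$. One has $e^{-\ii\theta_0}\oint_{\gamma_e}y\,dx<0$, and the new basis is
\begin{equation}\label{newbasis}
\gamma'_{e'}=-\gamma_e,\qquad\gamma'_f=\gamma_f+\max(\gamma_e\cdot\gamma_f,0)\,\gamma_e .
\end{equation}
\end{itemize}

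\begin{theorem}\label{thvoros}
Suppose that $\theta$ has no saddle connection. Then every $\Pi_\gamma$ is summable in the direction $\theta$. If the four sides of $abcd$ belong to the WKB triangulation, then
\begin{equation}
X_{abcd}=\exp\big(\cS_\theta\Pi_{\gamma_{abcd}}/\eps\big).
\end{equation}
\end{theorem}
\pf{appvoros}

For any triangulation $T$, the intersection numbers above define a lattice $\Gamma_T$ with basis $\gamma_e$. For a diagonal $e=ac$ of $T$, with quadrilateral $abcd$, we put $X^T_e=X_{abcd}$ and $\Pi^T_{\gamma_e}=\eps\log X^T_e$, and we extend $\Pi^T$ linearly to $\Gamma_T$.

\begin{theorem}\label{thcluster}
The following hold for all values of $(t,p,\mu,\eps)$ at which the edges involved are non-degenerate.
\begin{enumerate}
\item $X_{abcd}=X_{cdab}=X_{bcda}^{-1}$.
\item The symbols $\Pi^T_\gamma$ satisfy \eqref{ccr}.
\item If $T'$ is obtained from $T$ by flipping $e$ into $e'$, then $X^{T'}_{e'}=(X^T_e)^{-1}$ and
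\begin{equation}\label{mutation}
X^{T'}_f=\begin{cases}
(1+q^{-1}X^T_e)\star X^T_f&\text{if }\gamma_e\cdot\gamma_f=-1,\\
X^T_f\star\big(1+q\,(X^T_e)^{-1}\big)^{-1}&\text{if }\gamma_e\cdot\gamma_f=1,\\
X^T_f&\text{if }\gamma_e\cdot\gamma_f=0 .
\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}
\pf{appvoros}

These are the quantum cluster transformations of \cite{CF,FG}.

\subsection{Definition of free energies}

\begin{definition}\label{defF}
Given $T$, a choice of logarithms, and cycles $\cA_j,\cB_j$ in $\Gamma_T$, the \emph{exact free energy} $F_T$ is the solution of \eqref{eigen} for the symbols $\Pi^T$. Its correlators in the sector $a$ are obtained from theorem \ref{thsector} and lemma \ref{lemgraph}. The coefficients $F_T^{(g)}(\hbar)$ are obtained by re-expanding as in section \ref{secdef}.
\end{definition}

\begin{theorem}\label{thexist}
For every equation \eqref{schrod} with $\eps\ne0$, one can choose $T$ and the cycles so that $F_T$ is defined near the corresponding point $(t,p,\mu)$.
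\end{theorem}

\begin{proof}
Colour the vertex $a$ by the line $\mathbb C\psi_a$. Adjacent vertices have different colours, and at least three colours occur \cite{Si}. If some colour occurs only once, take the fan at that vertex. Otherwise cut off three consecutive vertices of distinct colours by a diagonal, and repeat on the remaining polygon. This gives a triangulation with non-degenerate edges.

By theorem \ref{thcluster}, the leading terms of $\Pi^T_{\cA_j},\Pi^T_{\cB_j}$ are Darboux coordinates in $(t,p)$, up to a constant factor. A Lagrangian subspace is always transverse to one of the $2^r$ coordinate Lagrangian subspaces. Apply this to $\{dt=0\}$. After replacing some pairs $(\cA_j,\cB_j)$ by $(\cB_j,-\cA_j)$, the hypothesis of lemma \ref{lemeigen} holds.
\end{proof}

\section{Borel summation and wall-crossing}\label{secborel}

\begin{theorem}\label{thborel}
Let $\Ucl$ have simple zeros and no saddle connection in the direction $\theta$, and let $T$ be its WKB triangulation. For every $g$ and every choice of cycles, the series $\sum_k\hbar^kF^{(g,k)}$ is summable in the direction $\theta$. Its sum is $F^{(g)}_T(\hbar)$, up to an additive constant. The correlators $W_n^{(g)}$ are summable on each $G_a^n$, and their sums are the exact correlators of $F_T$.
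\end{theorem}
\pf{appborel}

The jumps are expressed through the quantum dilogarithm
\begin{equation}
\Phi(X)=\exp\sum_{k\ge1}\frac{(-1)^{k-1}X^k}{k\,(q^k-q^{-k})},\qquad\Phi(q^2X)=(1+qX)\,\Phi(X).
\end{equation}

\begin{theorem}\label{thjump}
Let the direction $\theta_0$ have exactly one saddle connection, with cycle $\gamma_0$ oriented so that $e^{-\ii\theta_0}\oint_{\gamma_0}y\,dx<0$. Denote by $\cS_\pm$ the sums in the directions $\theta_0\pm0$, and put $X_0=\exp(\cS_-\Pi_{\gamma_0}/\eps)$. For small $\eps$ close to the direction $\theta_0$,
\begin{equation}\label{jumpPi}
\cS_+\Pi_\gamma=\cS_-\Pi_\gamma+(\gamma_0\cdot\gamma)\sum_{k\ge1}\frac{\pi\delta\,(-X_0)^k}{\sin(\pi k\delta/\eps)} .
\end{equation}
Write $\gamma_0=\sum_j(n_j\cA_j+n'_j\cB_j)+\gamma_\infty$, where $\gamma_\infty$ is a multiple of the loop around $\infty_+$, so that $\Pi_{\gamma_\infty}$ is a constant. Then, up to a constant factor,
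\begin{equation}\label{jumpF}
e^{\cS_+F/\nu}=\Phi(\Lambda)\,e^{\cS_-F/\nu},\qquad
\Lambda=\exp\frac{2\pi\ii\,n\cdot\eta+\nu\,n'\cdot\partial_\eta+\Pi_{\gamma_\infty}}\eps .
\end{equation}
The logarithm of the right side of \eqref{jumpF} is to be expanded in powers of $\Lambda$. Modulo constants, this expansion converges at each order in $\delta$.
\end{theorem}
\pf{appborel}

At $\delta=0$, \eqref{jumpPi} is the formula of Delabaere, Dillinger and Pham \cite{DDP}. The operator $\Lambda$ shifts the filling fractions by $-\delta n'$. If $\gamma_0=\cA_1$, there is no shift, and the jump is explicit to all orders:
\begin{equation}
\cS_+F-\cS_-F=\eps\delta\sum_{k\ge1}\frac{(-1)^k\,e^{2\pi\ii k\eta_1/\eps}}{2\ii k\,\sin(\pi k\delta/\eps)}+\text{constant}.
\end{equation}

\section{Application: the Bethe ansatz}\label{secbethe}

Let $s_1,\dots,s_m$ be a solution of the Bethe equations $V'(s_i)=2\eps\sum_{j\ne i}(s_i-s_j)^{-1}$, with invertible Hessian. Let $Z_{\rm B}=e^{F_{\rm B}/\nu}$ be the saddle point expansion of \eqref{integral} at this solution, with $\mu=m\eps$. Its correlators are rational, and they are the ones computed in \cite[section 6]{EM}.

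\begin{theorem}
Let $T$ be the fan at the vertex $1$. For each diagonal $e=1j$ with $j$ odd,
\[
X^T_e\,Z_{\rm B}=-q^{-1}Z_{\rm B}.
\]
Take $r$ of these $D-1$ cycles $\gamma_e$ as the $\cA$-cycles. Wherever $F_T$ is defined, $F_{\rm B}$ coincides with $F_T$ at some values $\eta_j\in-\hbar/2+\eps\mathbb Z$, up to a term independent of $t$.
\end{theorem}

\begin{proof}
By uniqueness in theorem \ref{thsector}, whose proof applies to any $F$, the rational correlators are the exact correlators of $F_{\rm B}$ in every even sector. So for every even $a$,
\[
\Psi_aZ_{\rm B}=e^{-V(x)/2\eps}\Big\langle\prod_i(x-\lambda_i)\Big\rangle .
\]
In particular all the even $\psi_a$ are proportional. Since adjacent pairs are non-degenerate, so is every pair of vertices of opposite parity.

Apply \eqref{tau} to $Z_{\rm B}$, with $a,c$ even and $b$ odd. As $\Psi_aZ_{\rm B}=\Psi_cZ_{\rm B}$, we get $\tau_{abc}Z_{\rm B}=Z_{\rm B}$. Hence $X_{j-1,j,j+1,1}Z_{\rm B}=-qZ_{\rm B}$, and the first claim follows from part 1 of theorem \ref{thcluster}. Taking logarithms gives the first equation in \eqref{eigen}, with the stated $\eta_j$. That equation determines the dependence on $t$, by the argument of appendix \ref{appeigen}.
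\end{proof}

So the Bethe ansatz is a quantization condition on the periods, and definition \ref{defF} extends the free energies of \cite{EM} to arbitrary complex periods.

\section{Conclusion}\label{secconcl}

We have defined the $F^{(g)}$, exactly in $\hbar$, for all Schr\"odinger equations with a polynomial potential of even degree at least $4$. The role of the cycles of the classical curve is played by cluster coordinates on the space of Stokes data. The resulting functions are the Borel sums of the refined topological expansion, and their Stokes phenomenon is a quantum cluster transformation.

Three questions remain. The first is summability at fixed $\beta$. By the symmetry $\eps\leftrightarrow\delta$ one expects a second family of jumps, in powers of $\exp(\Pi_\gamma/\delta)$, which an expansion in $\delta$ cannot see. The second is the case of rational potentials. There the loops $\gamma_e$ need not project to simple curves, and our computation of their monodromy uses that they do. The third is the case of operators of higher order.

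\appendix

\section{Proof of lemma \ref{lemgraph} and theorem \ref{thformal}}\label{appformal}

\subsection{The lemma}

Equation \eqref{linear} is linear and $\hat U_\mu$ acts on the left, so it holds for $M_ne^{F/\nu}$. With a source $f$, the generating function of the $M_n$ is the ordinary exponential of $\nu^{-1}\sum_{n\ge1}W_n(f,\dots,f)/n!$. Its action on $e^{F/\nu}$ is given by Wick's theorem, with vertices $W_n/\nu$ and $F/\nu$, and with edges $-\nu\,\partial_p\partial_t$. The logarithm is the sum over connected graphs, and a graph with $L$ loops has weight $\nu^{L-1}$. The univalent vertices $F$ shift $p$ to $-\partial_tF$. For given $n$ and $L$, finitely many graphs remain. This proves the lemma.

\subsection{Solution at infinity}

Let $\mathcal P$ be the ring of polynomials in $P_1,P_2,\dots$ over $\mathbb C[t,\mu,\eps,\delta]$. Put $P_0=\mu$, $t_D=2/D$ and $t_{D-1}=0$. The Virasoro operators
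\[
L_l=\sum_{k=1}^Dkt_kP_{l+k}-\sum_{i+j=l}P_iP_j+\hbar(l+1)P_l-\nu\sum_{k\ge1}kP_{l+k}\frac\partial{\partial P_k}\qquad(l\ge-1)
\]
satisfy $[L_l,L_{l'}]=\nu(l-l')L_{l+l'}$. Give $P_k$ the degree $k$. The top part of $L_l$ is then multiplication by $2P_{l+D}$. So ordered monomials in the $L_l$, applied to monomials in $P_1,\dots,P_r$, form a basis of $\mathcal P$. By the Poincar\'e--Birkhoff--Witt theorem, the basis elements containing at least one $L_l$ span $\sum_lL_l\mathcal P$. Hence there is a unique linear map $\langle\cdot\rangle$ from $\mathcal P$ to symbols with
\begin{equation}\label{vir1}
\langle L_lO\rangle=0\quad\text{for all }l\text{ and }O,
\end{equation}
and $\langle P_{k_1}\cdots P_{k_n}\rangle=p_{k_1}\cdots p_{k_n}$ when all $k_i\le r$. It also satisfies
\begin{equation}\label{vir2}
\langle P_kO\rangle=p_k\star\langle O\rangle+\nu\langle\partial_{t_k}O\rangle\qquad(1\le k\le r).
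\end{equation}
Indeed, the difference of the two sides is $\mathbb C[t]$-linear in $O$, and vanishes on monomials in $P_1,\dots,P_r$. It vanishes on $L_l\mathcal P$ because $[P_k,L_l]=\nu kP_{l+k}=\nu\,\partial_{t_k}L_l$.

Now put $\omega(x)=\sum_{k\ge0}P_kx^{-k-1}$. The negative powers of $x$ in \eqref{omega} are exactly \eqref{vir1}, and its polynomial part is \eqref{vir2}. We thus obtain a symmetric solution $M_n^\infty$ of \eqref{linear}, in series of the $1/x_j$. We also obtain a uniqueness statement:
\begin{quote}
(U) If $N_n$ is a solution of \eqref{linear} in symbols, which comes from some linear map on $\mathcal P$, then $N_n=M_n^\infty\star N_0$.
\end{quote}
The cumulants of $M^\infty_n$ solve \eqref{loop} and have the form \eqref{decay}. Dividing \eqref{loop} by $V'(x)$ expresses each of their coefficients through coefficients of smaller degree in the $P_k$. So these coefficients are polynomials in $\eps,\delta$.

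\subsection{Solution on the curve}

Let $W_n^{[k]}$ be the part of total degree $k$ in $(\eps,\delta)$. For $(n,k)\ne(0,0)$, equation \eqref{loop} expresses $2y(z)W^{[k]}_{n+1}(z,J)$ through terms with a smaller value of $n+k$. This gives uniqueness.

Assume inductively that those terms are symmetric, have the stated poles, and expand at $\infty_+$ into the series above. The difference quotients are then regular at $z=z_j$, so $W^{[k]}_{n+1}$ has the stated poles. Its expansion at $\infty_+$ obeys the same recursion as the series above, and so equals it. Since $\Sigma^{n+1}$ is connected, $W^{[k]}_{n+1}$ is symmetric. \qed

We record two further properties. The recursion divides only by $y(z_j)$ and by $x_i-x_j$. So the coefficients stay holomorphic in $(t,p,\mu)$ when zeros of $\Ucl$ collide away from the $x_j$. Moreover $W_n\,dx_1\cdots dx_n$ is homogeneous of weight $D(2-n)$, for the positive weights
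\begin{equation}\label{weights}
[x]=1,\qquad[t_k]=D-k,\qquad[p_k]=D+k,\qquad[\mu]=[\eps]=[\delta]=D .
\end{equation}

\section{Proof of theorem \ref{thperiods}}\label{appperiods}

\subsection{Insertion of a period}

Let $N_n(J)=\oint_\gamma M_{n+1}(J,z')\,dx'$, with $J$ near $\infty_+$. Integrate \eqref{linear} over one of the spectator variables $z'$. The difference quotient attached to $z'$ is a total derivative, so $N_n$ solves \eqref{linear}. The decay \eqref{decay} in $x_j$ is a statement about the order along the divisor $z_j=\infty_+$, so it holds for $z'\in\gamma$ too. Hence (U) applies, and gives \eqref{insertion} near $\infty_+$.

Since $r\ge1$, we can take for $\gamma$ a simple non-separating curve. The identity then extends to all $J$ in the connected set $(\Sigma\setminus\sigma\gamma)^n$. When $z_j$ crosses $\sigma\gamma$, the left side jumps by the residue at $z'=\sigma z_j$, while the right side does not jump. So this residue vanishes identically. Therefore any contour can be moved across these poles, and \eqref{insertion} holds for all $J$ and $\gamma$.

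\subsection{Commutators}

By \eqref{insertion},
\[
\oint_\gamma dx\oint_{\gamma'}dx'\,M_2(z,z')=\tilde\Pi_\gamma\star\tilde\Pi_{\gamma'} .
\]
By symmetry, the other order of integration gives $\tilde\Pi_{\gamma'}\star\tilde\Pi_\gamma$. Since $M_2=W_1W_1+\nu W_2$, the two orders differ by local contributions of $\nu W_2$ at the crossings of $\gamma$ and $\sigma\gamma'$.

The function $W_2$ has no residue on $z'=\sigma z$ in either variable. So, locally,
\[
W_2=-\frac\rho{(x-x')^2}+\partial_x\partial_{x'}(\text{a meromorphic function}),
\]
with $\rho$ independent of $z$. The last term does not contribute. The kernel $(x-x')^{-2}$ contributes $2\pi\ii$ at a positive crossing, as one checks on two perpendicular segments. As $\gamma\cdot\sigma\gamma'=-\gamma\cdot\gamma'$, the commutator is $2\pi\ii\,\nu\rho\;\gamma\cdot\gamma'$.

Equation \eqref{loop} with $n=1$ gives $\rho=1$ at $\eps=\delta=0$. We may compute $\rho$ above any point $x$ where $\Ucl(x)\neq0$. So its coefficients are entire functions of $(t,p,\mu)$. The coefficient of $\eps^i\delta^j$ has weight $-D(i+j)$, and therefore vanishes if $i+j>0$. Thus $\rho=1$, which proves \eqref{ccr}.

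\subsection{Residues at ramification points}

Let $R$ be the residue of $M_1dx$ at a ramification point. By \eqref{ccr} it commutes with all the $\Pi_\gamma$. The Poisson brackets of the classical periods have rank $2r$, so their Hamiltonian vector fields span the directions $(t,p)$. Order by order, it follows that $R$ depends only on $\mu$.

By homogeneity, the coefficient of $\eps^i\delta^j$ in $R$ is a multiple of $\mu^{1-i-j}$. It is regular on the connected space of polynomials with simple zeros and one marked zero, which contains points with $\mu=0$. So it vanishes for $i+j\ge2$. Finally
\[
W_1^{[0]}+W_1^{[1]}=y-\frac{\hbar\,\Ucl'}{4\Ucl}-\frac{\hbar V''}{4y},
\]
and only the middle term has a residue at the ramification point. The correction in $\Pi_\gamma$ removes it. \qed

\section{Proof of lemma \ref{lemeigen}}\label{appeigen}

The $2r$ operators $\Pi_{\cA_j}-2\pi\ii\eta_j$ and $\Pi_{\cB_j}-\nu\partial_{\eta_j}$ commute. Call them $H_j$. Let $s=(t,\eta)$, and let $\pi$ be the momenta conjugate to $s$. The leading terms $H_j^0(s,\pi)$ Poisson commute, and $\partial H^0/\partial\pi$ is invertible. So their common zero set is a Lagrangian graph $\pi=-dF_0(s)$. On it, the vector fields $\xi_j=\sum_l(\partial H_j^0/\partial\pi_l)\,\partial_{s_l}$ commute and are independent.

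Suppose that $Z$ satisfies $H_jZ=(\delta^kE_j+O(\delta^{k+1}))Z$, with $k\ge1$. The coefficient of $\delta^{k+1}$ in $H_iH_jZ=H_jH_iZ$ gives $\xi_iE_j=\xi_jE_i$. Adding $\delta^kf$ to $F$ replaces $E_j$ by $E_j-\xi_jf$. So there is a function $f$, unique up to a constant, which removes the error. Induction on $k$ concludes.

The construction uses only the implicit function theorem, algebraic operations, derivatives and integrals. It therefore works for formal series in $\eps$, preserves summability, and commutes with summation. \qed

\section{Proof of theorem \ref{thsector}}\label{appsector}

By a rotation of $x$, by \eqref{reflection} and by lemma \ref{lemgraph}, it suffices to treat $\theta=0$ and $a$ even. The Borel plane argument for the Riccati equation below is the standard one; see \cite{N1} and the references there.

\subsection{Summability}

Write $u=(t,p,\mu)$ and $\langle x\rangle=1+|x|$, and fix a point $u^0$. Let $K$ be the projection of a finite union of forward trajectories in $G_a$. For small $\kappa$ and $|u-u^0|<\kappa$, the function $y$ is single valued and non-zero on
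\[
\Omega_\kappa=\{x:\operatorname{dist}(x,K)<\kappa\langle x\rangle\}.
\]
Let $x\oplus s$ denote the translation by $s$ in the coordinate $\zeta=-2\int y\,dx$. Let $\mathcal R_\kappa$ be the set of $(x,\xi)$ with $\xi\in\Theta_\kappa$ and $x\oplus[0,\xi]\subset\Omega_\kappa$. Because $\zeta\sim2x^D/D$, we have $\langle x\oplus\xi\rangle\ge c\langle x\rangle$ on $\mathcal R_\kappa$. Also $\mathcal R_\kappa$ contains $\Omega_{\kappa'}\times\Theta_{\kappa'}$ for some $\kappa'>0$, uniformly for $u$ near $u^0$.

For a weight $\varpi=\prod_j\langle x_j\rangle^{m_j}$, let $\mathfrak B(\varpi)$ be the class of functions \eqref{laplace} such that, for some $\kappa$ and $C$, the function $\varphi$ is holomorphic on $\Omega_\kappa^n\times\{|u-u^0|<\kappa\}\times\Theta_\kappa$ and $|\varphi|\le C\varpi e^{C|\xi|}$. Weights multiply under products. By Cauchy's estimates, $\partial_u$ preserves the weight and $\partial_{x_j}$ divides it by $\langle x_j\rangle$. We shall use
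\begin{equation}\label{resolvent}
2y+\eps\partial_x=2y\,(1-\eps\partial_\zeta),\qquad
\eps(1-\eps\partial_\zeta)^{-1}f(x)=\int_0^\infty e^{-s/\eps}f(x\oplus s)\,ds .
\end{equation}

\emph{The leading term.} The leading term $W$ of $W_1$ solves $W^2+\eps W'=\Ucl-\eps V''/2$. Put
\[
W=y(1+\eps w),\qquad w=\alpha+k,\qquad\alpha=-\frac{y'+V''/2}{2y^2}=O(x^{-2D}).
\]
The equation becomes $(1-\eps\partial_\zeta)k=\eps(A+Bk-k^2/2)$, where
\[
A=\partial_\zeta\alpha-\frac{y'\alpha}{2y^2}-\frac{\alpha^2}2=O(x^{-2D}),\qquad B=-\frac{y'}{2y^2}-\alpha=O(1).
\]
By \eqref{resolvent}, $k=\int_0^\infty e^{-\xi/\eps}\varphi\,d\xi$ solves it if
\begin{equation}\label{volterra}
\varphi(x,\xi)=A(x\oplus\xi)+\int_0^\xi\Big(B\varphi-\frac12\varphi*\varphi\Big)(x\oplus s,\xi-s)\,ds ,
\end{equation}
where $*$ is convolution in $\xi$. This equation involves only points of $\mathcal R_\kappa$. Its successive approximations, multiplied by $\langle x\rangle^{2D}$, are majorized by the Borel transform of the solution $\chi=O(\eps)$ of $\chi=C\eps(1+\chi+\chi^2)$. That solution converges, so its Borel transform is entire of exponential type. Hence $k\in\mathfrak B(\langle x\rangle^{-2D})$.

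\emph{The other terms.} Put $\omega_1=W_1+V'/2$ and $\omega_n=W_n$ for $n\ge2$, and choose $x_0\notin\overline{\Omega}_\kappa$. We claim that every coefficient of $\omega_1-\mu/(x-x_0)$, and of $\omega_n$ for $n\geq2$, lies in $\mathfrak B(\prod_j\langle x_j\rangle^{-2})$. We have just proved this for the leading term of $\omega_1$.

Let $f$ be the coefficient of $\delta^k$ in $\omega_{n+1}(x,J)$, and use induction on $2k+n$. The connected part of \eqref{omega} reads $(2W+\eps\partial_x)f=h$, where $h$ is built from earlier terms. We check that
\[
h\in\mathfrak B\Big(\langle x\rangle^{D-3}\prod_j\langle x_j\rangle^{-2}\Big).
\]
The term $\cD(x)\omega_n$ has this weight, since $\deg v_k\le D-3$ for $k\ge1$, and $\mu$ does not depend on $t$. The products, the $x$-derivative and the term $\omega_{n+2}(x,x,J)$ have smaller weights. A difference quotient has weight at most $\langle x\rangle^{-1}\prod_j\langle x_j\rangle^{-2}$. This is a direct estimate when $|x-x_j|\ge c(\langle x\rangle+\langle x_j\rangle)$, and follows from Cauchy's estimate otherwise.

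The equation for $f$ is $(1-\eps\partial_\zeta+\eps w)f=h/2y$, and the right side has the claimed weight. By \eqref{resolvent} it becomes a linear equation of the form \eqref{volterra}, to which the same majorant applies. So $f$ has the claimed weight. Its asymptotic series is the formal solution, by uniqueness of the latter. In particular $f$ is symmetric, which completes the induction.

The weight $\prod_j\langle x_j\rangle^{-2}$ is integrable, so \eqref{wave} is summable as well. This proves part 1.

\subsection{Exact correlators}

The argument did not use that the zeros are simple. Apply it to $u^0=0$, with $K$ the half-line $|x|\ge1$ in the direction $a$. At each order, it gives a solution for small $u$ and $\eps$, and for $x_j\in\Omega_\kappa$. Rescaling with the weights \eqref{weights} shows that the Laplace integrals converge for any given $u$ and $\eps$, with $\theta=\arg\eps$, once the $x_j$ are large. The integrals for neighbouring directions agree, so the result is holomorphic in $\log\eps$.

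For uniqueness, the leading term of $W_1$ must be $\eps\psi_a'/\psi_a$. Every other coefficient solves an equation $(2W+\eps\partial_x)f=h$. Its homogeneous solution $\psi_a^{-2}$ grows exponentially, so at most one solution has polynomial growth. This proves part 2.

\subsection{The Schr\"odinger equation}

Let $\phi=\eps^{-1}\int^x\omega$, regularized at infinity as in \eqref{wave}. In \eqref{omega}, integrate each $x_j$ up to $x$, and sum over $n$ with the weights $\lambda^n/(n!\,\eps^n)$. Since $\nu/\eps=-\delta$, the total derivatives add up to $-\lambda\delta\langle\omega'(x)e^{\lambda\phi}\rangle$. At each order in $\delta$, all terms are a common exponential times a polynomial in $\lambda$, so we may put $\lambda=1$. Using $\hbar-\delta=\eps$, we find that $\Xi=\langle e^\phi\rangle$ satisfies
\[
\eps^2\Xi''-\eps V'\Xi'=(\nu\cD-\mu v_0)\,\Xi .
\]
Now $\Psi_aZ=e^{-V/2\eps}\Xi$ and $\cD(x)V(x)=V''-v_0$. Substituting gives \eqref{BPZ} for even $a$. Under \eqref{reflection}, the shift $\tilde\mu\to\tilde\mu-\delta/2$ becomes $\mu\to\mu+\delta/2$, which gives the odd case. \qed

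\section{Proof of theorems \ref{thvoros} and \ref{thcluster}}\label{appvoros}

In this appendix all products are $\star$-products, and $f_a$ denotes the formal wave function $\Psi_a$.

\subsection{Formal monodromy}

Let $\gamma=\gamma_{abcd}$. Choose the loop and its path from infinity so that together they project injectively to the $x$-plane. The formal $W_n$ are then holomorphic when all their arguments lie on this set.

Let $f^{(s)}$ be the expression \eqref{wave}, with each $\int^x$ replaced by $\int^x+s\oint_\gamma$. Then $f^{(0)}=f_a$, and $f^{(1)}$ is the continuation of $f_a$ along $\gamma$. Integrate \eqref{insertion} over $J$ and sum over $n$, as in the last step of appendix \ref{appsector}. This gives $\eps\,\partial_sf^{(s)}=f^{(s)}\tilde\Pi_\gamma$. The loop surrounds two zeros counterclockwise, so $\tilde\Pi_\gamma=\Pi_\gamma-\ii\pi\hbar$. Hence
\begin{equation}\label{monodromy}
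f^{(1)}=f_a\,e^{\tilde\Pi_\gamma/\eps}=f_a\cdot\big(-q^{-1}e^{\Pi_\gamma/\eps}\big).
\end{equation}

\subsection{Summation of the monodromy}

Let $ab$ and $bc$ be edges of the WKB triangulation, and let all wave functions solve the equation with the same $\mu'$. The symbol $R_b=\eps\Psi_b'\Psi_b^{-1}$ is summable on $G_b$, and satisfies $\eps R_b'+R_b^2=\hat U_{\mu'}$. For any solution $\Psi$, put
\[
w[\Psi]=\eps\Psi'-R_b\Psi ,\qquad\text{so that}\qquad\eps\,w[\Psi]'=-R_b\,w[\Psi].
\]
We have $w[\Psi_b]=0$. So \eqref{tau} gives $\tau_{abc}=w[\Psi_c]^{-1}w[\Psi_a]$.

In the region $ab$, both $\Psi_a$ and $R_b$ are sums of their formal series, and hence so is $w[\Psi_a]$. The first order equation for $w$ is solved by quadratures, order by order in $\delta$. All terms carry the same factor $e^{S/\eps}$, which cancels in the integrands. So $w[\Psi_a]$ is the sum of the continued series $w[f_a]$ on the whole projection of $G_b$. The same holds for $w[\Psi_c]$, starting from the region $bc$.

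Continue $f_a$ from the region $ab$ to the region $bc$ inside this projection. There, $f_a$ and $f_c$ both lie on the sheet opposite to $G_b$. The Riccati equation has only one formal solution on each sheet, so $\eps f_a'f_a^{-1}=\eps f_c'f_c^{-1}$. Therefore $f_a=f_c\hat\tau$ with $\hat\tau$ independent of $x$, and $\hat\tau=w[f_c]^{-1}w[f_a]$. We conclude that $\hat\tau$ is summable, with sum $\tau_{abc}$.

Now continue $f_c$ from $bc$ to $cd$ inside $G_c$, repeat the argument for $c,d,a$, and return to $ab$ inside $G_a$. The whole path is $\gamma_{abcd}$. So the formal monodromy of $f_a$ is summable, with sum $\tau_{cda}\tau_{abc}=Y_{abcd}$. By \eqref{monodromy}, $e^{\Pi_\gamma/\eps}$ is summable with sum $X_{abcd}$. Its logarithm is then summable too. The $\gamma_e$ form a basis of $\Gamma$, so theorem \ref{thvoros} follows. \qed

\subsection{Cluster relations}

Every triangulation is the WKB triangulation for an open set of parameters. There, parts 1 and 2 of theorem \ref{thcluster} follow from theorem \ref{thvoros}, from $\gamma_{abcd}=\gamma_{cdab}=-\gamma_{bcda}$, and from \eqref{ccr}. The non-degenerate locus is the complement of an analytic hypersurface in the space of $(t,p,\mu,\log\eps)$, and is therefore connected. The identities extend to it by analytic continuation, at each order in $\delta$.

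For part 3, the formula for $e'$ is contained in part 1. If $\gamma_e\cdot\gamma_f=0$, the quadrilateral of $f$ does not change. Otherwise $e$ and $f$ lie in a common triangle, and we call $a$ their common vertex. Complete $\Psi_a$ to a basis $\Psi_a,\Psi$ of solutions. If $aj$ is non-degenerate, $\Psi_j$ has a unique right multiple of the form $\Psi+\Psi_aQ_j$. From \eqref{tau},
\[
Y_{ajkl}=(Q_l-Q_k)(Q_j-Q_k)^{-1}.
\]
For $a,b,c,d,d'$ in counterclockwise order, this gives
\[
Y_{abcd'}=(1-Y_{acdd'})\,Y_{abcd},\qquad Y_{abdd'}=Y_{acdd'}\,\big(1-Y_{abcd}^{-1}\big)^{-1}.
\]
The first identity is the case $e=ad$, $f=ac$, where $\gamma_e\cdot\gamma_f=-1$. The second is the case $e=ac$, $f=ad$. All these cross-ratios are based at $a$, so they have the same shift of $\mu$. Substituting $Y=-q^{-1}X$ gives \eqref{mutation}. \qed

\section{Proof of theorems \ref{thborel} and \ref{thjump}}\label{appborel}

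By theorem \ref{thvoros}, the period operators are summable, and their sums are the $\Pi^T_\gamma$, for a suitable choice of logarithms. By appendix \ref{appeigen}, the series \eqref{formalF} is then summable at each order in $\delta$, with sum $F_T$ up to a constant. By theorem \ref{thsector} and lemma \ref{lemgraph}, the same holds for its correlators. The passage from $(\eps,\delta)$ to $(\hbar,\nu)$ involves finitely many derivatives at each order, and preserves summability. This proves theorem \ref{thborel}.

For theorem \ref{thjump}, let $T,T'$ be the triangulations before and after $\theta_0$, so that $\gamma_0=\gamma_e$. Put $X_\gamma=\exp(\cS_-\Pi_\gamma/\eps)$. By \eqref{ccr},
\[
X_\gamma X_{\gamma'}=q^{-\gamma\cdot\gamma'}X_{\gamma+\gamma'},\qquad
\Phi(X_0)X_\gamma\Phi(X_0)^{-1}=X_\gamma\,\frac{\Phi(q^{-2\gamma_0\cdot\gamma}X_0)}{\Phi(X_0)} .
\]
The last expression equals $(1+q^{-1}X_0)X_\gamma$ if $\gamma_0\cdot\gamma=-1$. It equals $X_\gamma(1+q^{-1}X_0)^{-1}$ if $\gamma_0\cdot\gamma=1$. Comparing with \eqref{mutation} and \eqref{newbasis}, we get
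\[
\exp(\cS_+\Pi_\gamma/\eps)=\Phi(X_0)X_\gamma\Phi(X_0)^{-1}
\]
for every $\gamma$ in the basis attached to $T'$. Take logarithms. The branches agree, because $X_0$ is exponentially small and both sides have the same asymptotic series. By linearity, for all $\gamma$,
\[
\cS_+\Pi_\gamma=\cS_-\Pi_\gamma+[\log\Phi(X_0),\cS_-\Pi_\gamma].
\]
Since $[X_0^k,\cS_-\Pi_\gamma]=-2\pi\ii k\delta\,(\gamma_0\cdot\gamma)X_0^k$, this is \eqref{jumpPi}. Each coefficient of $X_0^k$ is the $k$-th power of the leading term of $X_0$, times a polynomial in $k$. So the sums over $k$ converge at each order in $\delta$.

Finally, replace $X_0$ by $sX_0$ in \eqref{jumpPi}. For small $\eps$ and $|s|<2$, the resulting symbols $\Pi^s_\gamma$ satisfy the hypotheses of lemma \ref{lemeigen}. We obtain a solution $F^s$ of \eqref{eigen}, holomorphic in $s$, with $F^0=\cS_-F$ and $F^1=\cS_+F$ up to constants.

As a power series in $s$, the function $\Phi(sX_0)e^{F^0/\nu}$ solves the same equations, because $X_0$ commutes with $\eta$ and $\partial_\eta$. Its ratio to $e^{F^s/\nu}$ is therefore a constant, as one sees order by order in $s$ and $\delta$. Moreover $X_0^ke^{F^0/\nu}=\Lambda^ke^{F^0/\nu}$, by \eqref{eigen}. Setting $s=1$ gives \eqref{jumpF}, together with the convergence of its expansion. \qed

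\begin{thebibliography}{99}\small
\bibitem{AMNO} M. Alameddine, O. Marchal, N. Nikolaev, N. Orantin, The WKB Riemann--Hilbert problem for the Painlev\'e I system, arXiv:2610.20123.
\bibitem{AGGTV} L. Alday, D. Gaiotto, S. Gukov, Y. Tachikawa, H. Verlinde, Loop and surface operators in $N=2$ gauge theory and Liouville modular geometry, JHEP 01 (2010) 113.
\bibitem{AMP} S. Alexandrov, M. Mari\~no, B. Pioline, Resurgence of refined topological strings and dual partition functions, arXiv:2311.17638.
\bibitem{Al} D. Allegretti, Voros symbols as cluster coordinates, J. Topol. 12 (2019).
\bibitem{Ba} W. Balser, \emph{Formal power series and linear systems of meromorphic ordinary differential equations}, Springer, 2000.
\bibitem{BBS} A. Barbieri, T. Bridgeland, J. Stoppa, A quantized Riemann--Hilbert problem in Donaldson--Thomas theory, arXiv:1905.00748.
\bibitem{BPZ} A. Belavin, A. Polyakov, A. Zamolodchikov, Infinite conformal symmetry in two-dimensional quantum field theory, Nucl. Phys. B 241 (1984).
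\bibitem{BR} A. Berenstein, V. Retakh, Noncommutative marked surfaces, Adv. Math. 328 (2018).
\bibitem{P6} Borel summation, exact WKB and the direct monodromy problem for the six Painlev\'e equations, arXiv:2612.07304.
\bibitem{BS} T. Bridgeland, I. Smith, Quadratic differentials as stability conditions, Publ. Math. IH\'ES 121 (2015).
\bibitem{CE} L. Chekhov, B. Eynard, Matrix eigenvalue model: Feynman graph technique for all genera, JHEP 12 (2006) 026.
\bibitem{CEM1} L. Chekhov, B. Eynard, O. Marchal, Topological expansion of the Bethe ansatz, and quantum algebraic geometry, arXiv:0911.1664.
\bibitem{CEM2} L. Chekhov, B. Eynard, O. Marchal, Topological expansion of $\beta$-ensemble model and quantum algebraic geometry in the sectorwise approach, Theor. Math. Phys. 166 (2011).
\bibitem{CF} L. Chekhov, V. Fock, A quantum Teichm\"uller space, Theor. Math. Phys. 120 (1999).
\bibitem{DDP} E. Delabaere, H. Dillinger, F. Pham, R\'esurgence de Voros et p\'eriodes des courbes hyperelliptiques, Ann. Inst. Fourier 43 (1993).
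\bibitem{DGOT} N. Drukker, J. Gomis, T. Okuda, J. Teschner, Gauge theory loop operators and Liouville theory, JHEP 02 (2010) 057.
\bibitem{EM} B. Eynard, O. Marchal, Topological expansion of the Bethe ansatz, and non-commutative algebraic geometry, arXiv:0809.3367.
\bibitem{EO} B. Eynard, N. Orantin, Invariants of algebraic curves and topological expansion, Commun. Number Theory Phys. 1 (2007).
\bibitem{FO} V. Fantini, K. Osuga, Quantum modularity in refined topological recursion, arXiv:2609.23864.
\bibitem{FG} V. Fock, A. Goncharov, Cluster ensembles, quantization and the dilogarithm, Ann. Sci. \'ENS 42 (2009).
\bibitem{GMN} D. Gaiotto, G. Moore, A. Neitzke, Wall-crossing, Hitchin systems, and the WKB approximation, Adv. Math. 234 (2013).
\bibitem{IN} K. Iwaki, T. Nakanishi, Exact WKB analysis and cluster algebras, J. Phys. A 47 (2014).
\bibitem{KO1} O. Kidwai, K. Osuga, Quantum curves from refined topological recursion: the genus 0 case, Adv. Math. 432 (2023).
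\bibitem{KO2} O. Kidwai, K. Osuga, Refined BPS structures and topological recursion: the Weber and Whittaker curves, preprint (2023).
\bibitem{N1} N. Nikolaev, Exact solutions for the singularly perturbed Riccati equation and exact WKB analysis, Nagoya Math. J. 250 (2023).
\bibitem{N2} N. Nikolaev, Gevrey asymptotic implicit function theorem, arXiv:2112.08792.
\bibitem{O} K. Osuga, Refined topological recursion revisited: properties and conjectures, arXiv:2305.02494.
\bibitem{Si} Y. Sibuya, \emph{Global theory of a second order linear ordinary differential equation with a polynomial coefficient}, North-Holland, 1975.
\bibitem{T} J. Teschner, Quantization of the Hitchin moduli spaces, Liouville theory, and the geometric Langlands correspondence I, Adv. Theor. Math. Phys. 15 (2011).
\bibitem{V} A. Voros, The return of the quartic oscillator. The complex WKB method, Ann. Inst. H. Poincar\'e A 39 (1983).
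\bibitem{Xu} X. Xu, Quantum Stokes matrices and quantum Riemann--Hilbert--Birkhoff maps, arXiv:2606.31809.
\end{thebibliography}

\end{document}
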